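\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2cm,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Dimension-free heat kernel bounds]{L\'evy processes: affine concentration function and dimension-free heat kernel bounds}
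\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the maximum of the transition density of a L\'evy process in $\Rd$ from both sides by optimising Pruitt's concentration function over linear changes of coordinates. We also give an explicit point at which the density attains the lower estimate. The results cover all self-decomposable processes. They need no symmetry, isotropy or scaling, and the constants are $d$-th powers of absolute numbers. For general L\'evy processes we prove that the corresponding upper bound holds for all linear images if and only if it holds uniformly for the one-dimensional ones.
\end{abstract}

\maketitle

\section{Introduction}

The transition density of a L\'evy process is seldom known in closed form, so its properties have to be read from the generating triplet. The first two questions about it are how large it gets and where. We answer both, up to constants, for a class of processes that may be arbitrarily skewed and may behave differently in every direction.

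We begin with the setting. Let $Y=(Y_t)_{t\geq0}$ be a L\'evy process in $\Rd$ with generating triplet $(A,N,b)$, see \cite{Sato}. Thus $\E e^{i\ip{\xi}{Y_t}}=e^{-t\Psi(\xi)}$, where
$$
\Psi(\xi)=\ip{\xi}{A\xi}-i\ip{\xi}{b}-\int_\Rd\big(e^{i\ip{\xi}{z}}-1-i\ip{\xi}{z}\ind_{|z|<1}\big)N(dz)\,.
$$
The density of $Y_t$ is denoted by $p(t,x)$. Pruitt \cite{Pruitt} measured the spread of $Y$ by the concentration function $h(r)=r^{-2}\|A\|+\int(1\wedge|z|^2/r^2)N(dz)$. Grzywny and Szczypkowski \cite{GS} proved that the small time estimate
\begin{equation}\label{eq:GS}
\sup_{x\in\Rd}p(t,x)\leq c\,[h^{-1}(1/t)]^{-d}
\end{equation}
holds exactly when $h$ has a weak scaling property and all one-dimensional projections of $Y$ spread at comparable rates. They also obtained a matching lower bound near a point $x_t$ whose existence they prove but whose position is unknown in general.

This leaves out several basic processes. If the coordinates of $Y$ are independent and stable with distinct indices $\alpha_j$, then the maximum is $ct^{-\sum1/\alpha_j}$ and \eqref{eq:GS} fails. It is pointed out in \cite{GS} that an object finer than $h$ is needed here. For processes of gamma type there is no scaling, and the density becomes bounded only after a positive time. Finally, even for stable processes the constants in \cite{GS} depend on $d$ in an unspecified way.

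The finer object that we use is Pruitt's function of all linear images of $Y$. For a matrix $M$ with $d$ columns let
$$
H(M)=\tr(MAM^T)+\int_\Rd\big(1\wedge|Mz|^2\big)N(dz)\,.
$$
We call $H$ the {\it affine concentration function}. For $t>0$ and invertible $d\times d$ matrices $M$ we put
\begin{equation}\label{def:V}
V(t)=\sup_M\,|\det M|\,e^{-tH(M)}\,,\qquad b_M=b+\int_\Rd z\big(\ind_{|Mz|<1}-\ind_{|z|<1}\big)N(dz)\,.
\end{equation}
Our main assumption is that $N$ does not increase along rays:
\begin{equation}\tag{R}
N(uE)\geq uN(E)\qquad\mbox{for all }u\in(0,1)\mbox{ and Borel }E\subset\Rd\,.
\end{equation}
This describes the $s$-selfdecomposable laws of Jurek \cite{Jurek}. Self-decomposable processes, in particular all stable ones, satisfy the stronger inequality $N(uE)\geq N(E)$. The directions of the jumps are not restricted. The main result reads as follows.

\smallskip
{\it Assume {\rm(R)} and let $t_*=\inf\{t>0\colon V(t)<\infty\}$. For $t<t_*$ there is no bounded density. For $t>t_*$ the supremum in \eqref{def:V} is attained, and for every maximiser $M$ and every $\eps\in(0,1)$,
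\begin{equation}\label{eq:main}
10^{-4d}\,V(t)\leq p(t,tb_M)\leq\sup_{x\in\Rd}p(t,x)\leq(20/\eps)^d\,V\big((1-\eps)t\big)\,.
\end{equation}}

Precise and stronger statements are Theorems~\ref{thm:upper} and~\ref{thm:lower}. Both $V$ and the maximum of the density multiply over independent coordinates, so a factor $C^d$ is the natural precision. The order $\eps^{-d}$ is optimal (Example~\ref{ex:eps}). We have not optimised the numerical constants. The same method estimates L\'evy's concentration function on every symmetric convex body (Corollary~\ref{cor:convex}).

For processes that need not satisfy (R) we prove an affine form of the characterisation in \cite{GS}. Theorem~\ref{thm:equiv} removes the comparability of projections and keeps only their scaling, again with no dependence on $d$ beyond a $d$-th power. It applies to all full operator-stable processes.

We now comment on earlier work. Bounds governed by one scalar length scale are found for instance in \cite{Picard,KK,KS,GS}, and for isotropic unimodal processes in \cite{BGR,GRT,Uni}. In \cite{JKLS} the value $p(t,0)$ of a symmetric process is related to the volumes of the sublevel sets of $\Psi$. Matrix normalisation of random walks was studied by Hahn and Klass \cite{HK} and by Griffin \cite{Griffin}. If the constants may depend on $d$, then Theorem~\ref{thm:equiv} is a continuous time counterpart of the results of \cite{GJP,Griffin}. For symmetric stable laws \eqref{eq:main} amounts to volume estimates for subspaces of $L_\alpha$ in the position of Lewis \cite{Lewis}, of the kind proved by Ball \cite{Ball}. The first inequality in \eqref{eq:main} resembles Fradelizi's theorem \cite{Fradelizi} that a log-concave density is at least $e^{-d}$ times its maximum at the mean. Our densities are in general neither log-concave nor concentrated on convex level sets of that kind.

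The proof has two parts. For the upper bound we follow the determinant of the quadratic variation of $Y$, raised to a power that changes with time. Varying the exponent is an idea taken from Gross \cite{Gross} and Davies \cite{Davies}. For the lower bound we attach random costs to the possible jumps and find the cheapest way to reach a given point. Summing over the optimal bases of a random linear program is a device of Dyer, Frieze and McDiarmid \cite{DFM}. Here it shows, for every L\'evy measure, that $d$ shortened jumps suffice to hit the point exactly. Condition (R) makes such jumps available.

Neither side of \eqref{eq:main} holds for all L\'evy processes (Examples~\ref{ex:lattice} and~\ref{ex:shift}). We do not find the exact maximum point. Whether it is unique for self-decomposable laws in $\Rd$, as one would expect from Yamazato's theorem \cite{Yamazato} on the line, is left open.

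Section~\ref{sec:prel} contains elementary facts about $H$ and $V$. The estimates of the maximum and the equivalent conditions are in Section~\ref{sec:gen}. In Section~\ref{sec:dec} we separate the shortened jumps from the process, and in Section~\ref{sec:low} we deduce the pointwise lower bound. Section~\ref{sec:ex} gives examples.

We write $\|p_t\|_\infty$ for the essential supremum of $p(t,\cdot)$, and set it equal to $\infty$ if there is no density. For a vector $\xi$ we let $H(\xi)=H(\xi^T)$, and
$$
K(\xi)=\ip{\xi}{A\xi}+\int_{|\ip{\xi}{z}|<1}\ip{\xi}{z}^2N(dz)\,.
$$
The standard Gaussian measure on $\Rd$ is $\gamma$. L\'evy's concentration function is $Q(t,E)=\sup_x\PP(Y_t\in x+E)$.

\section{Preliminaries - functions $H$ and $V$}\label{sec:prel}

The function $V$ is non-increasing with values in $(0,\infty]$. The affine concentration function of a linear image $LY$ is $M\mapsto H(ML)$.

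\begin{lemma}\label{lem:basic}
The function $H$ has the following properties.
\begin{enumerate}
\item[\rm1.] It is continuous and depends on $M$ only through $M^TM$.
\item[\rm2.] If $M^TM=M_1^TM_1+M_2^TM_2$, then $H(M)\leq H(M_1)+H(M_2)$.
\item[\rm3.] The function $\lambda\mapsto H(\sqrt\lambda M)$ is concave and non-decreasing.
\item[\rm4.] If $G$ has law $\gamma$, then $\frac12H(M)\leq\E H(M^TG)\leq H(M)$ for $d\times d$ matrices $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first three follow from the definition. Let $g$ be a standard normal variable. Then $\ip{M^TG}{z}$ has the law of $|Mz|g$, and for $a\geq0$,
$$
(1\wedge a)\,\E(1\wedge g^2)\leq\E(1\wedge ag^2)\leq1\wedge a\,.
$$
Since $\E(1\wedge g^2)=1-\sqrt{2/(\pi e)}>1/2$, we get the fourth.
\end{proof}

The equation below has the form known from Lewis' position \cite{Lewis} and from robust estimation of scatter \cite{Maronna}.

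\begin{lemma}\label{lem:max}
If $t>t_*$, then the supremum defining $V(t)$ is attained. Every maximiser $M$ satisfies
\begin{equation}\label{eq:iso}
tMAM^T+t\int_{|Mz|<1}(Mz)(Mz)^TN(dz)=\tfrac12I\,.
\end{equation}
\end{lemma}
\begin{proof}
Choose $s<t$ with $V(s)<\infty$, and let $(M_n)$ be a maximising sequence. Since $|\det M_n|e^{-tH(M_n)}\leq V(s)e^{-(t-s)H(M_n)}$, the numbers $H(M_n)$ are bounded. By Lemma~\ref{lem:basic},
$$
\|M_n\|\leq\det(I+M_n^TM_n)^{1/2}\leq V(s)\,e^{sH(I)+sH(M_n)}\,.
$$
So a subsequence converges to a maximiser.

Denote the left hand side of \eqref{eq:iso} by $\Sigma$. For a symmetric matrix $B$ and small real $r$ let $M_r=(I+rB)^{1/2}M$. We bound $1\wedge|M_rz|^2$ by $|M_rz|^2$ if $|Mz|<1$, and by $1$ otherwise. Together with maximality this gives
$$
\tfrac12\log\det(I+rB)\leq tH(M_r)-tH(M)\leq r\tr(B\Sigma)\,.
$$
As $r$ may have either sign, $\frac12\tr B=\tr(B\Sigma)$ for every $B$.
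\end{proof}

For the upper bound a condition on projections is enough:
\begin{equation}\tag{U}
r\mapsto N\big(\{z\colon|\ip{\xi}{z}|>r\}\big)\quad\mbox{is convex on $(0,\infty)$ for every }\xi\in\Rd\,.
\end{equation}
It is preserved by linear maps and independent sums. It holds for isotropic unimodal processes, and for every rotationally invariant process if $d\geq3$.

\begin{lemma}\label{lem:U}
Condition {\rm(R)} implies {\rm(U)}. Condition {\rm(U)} implies that $\re\Psi(\xi)\geq H(\xi/2)$ for all $\xi\in\Rd$.
\end{lemma}
\begin{proof}
Let $F$ be the function in (U). By (R), for $a>0$ and $u\in(0,1)$,
$$
\frac{F(ua)-F(a)}{a-ua}\geq\frac{F(a)-F(a/u)}{a/u-a}\,.
$$
Hence the linear interpolation of $F$ at the points $u^n$, $n\in\mathbb Z$, is convex. Since $F$ is monotone, letting $u\uparrow1$ gives (U).

Under (U) the image of $N$ by $z\mapsto|\ip{\xi}{z}|$ has a non-increasing density on $(0,\infty)$. This density is a mixture of the functions $\ind_{(0,a)}$, so it suffices to show that
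$$
a-\sin a=\int_0^a(1-\cos r)\,dr\geq\int_0^a\big(1\wedge(r/2)^2\big)\,dr\,.
$$
For $a\geq2$ the right hand side is $a-4/3$. For $a\leq2$ it is $a^3/12\leq a^3/6-a^5/120$. The inequality follows in both cases.
\end{proof}

\section{General L\'evy processes}\label{sec:gen}

\subsection{Two universal inequalities}
In this subsection the triplet is arbitrary.

\begin{lemma}\label{lem:easy}
For all $t>0$, invertible $M$ and Borel $E\subset\Rd$ we have $Q(t,E)\geq\gamma(ME)e^{-tH(M)}$. Consequently,
$$
\|p_t\|_\infty\geq(2\pi)^{-d/2}\,V(t)\,.
$$
\end{lemma}
\begin{proof}
Let $m=N(\{|Mz|\geq1\})$. The vector $M(Y_t-tb_M)$ is the sum of a compound Poisson vector of rate $tm$ and an independent centred vector $X$ with $\frac12\E|X|^2\leq tH(M)-tm$. By Jensen's inequality,
\begin{align*}
Q(t,E)&\geq\int_\Rd\PP\big(M(Y_t-tb_M)+x\in ME\big)\gamma(dx)\\
&\geq e^{-tm}(2\pi)^{-d/2}\int_{ME}\E e^{-|y-X|^2/2}\,dy\geq e^{-tH(M)}\gamma(ME)\,.
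\end{align*}
For the second claim use $Q(t,E)\leq\|p_t\|_\infty|E|$ and let $E$ be a ball shrinking to the origin.
\end{proof}

The next result is the source of all our upper bounds.

\begin{proposition}\label{prop:key}
For all $t>0$ and $\eps\in(0,1]$,
$$
\int_\Rd e^{-(1+\eps)tH(\xi)}\,d\xi\leq(60/\eps)^d\,V(t)\,.
$$
\end{proposition}
\begin{proof}
Multiplying the triplet by $t$, we may assume that $t=1$. We also assume that $V:=V(1)<\infty$.

\noindent{\it Step 1.}
Fix $\delta>0$ and define
$$
S_s=\delta I+sA+\sum_{r\leq s}\Delta Y_r(\Delta Y_r)^T\,,\qquad W_s=-\tfrac12\log\det S_s-\log V\,.
$$
The exponential formula for the Poisson process of jumps and the inequality $1-e^{-a}\leq1\wedge a$ give $\E e^{-\ip{\xi}{S_s\xi}}\geq e^{-\delta|\xi|^2-sH(\xi)}$. Integrating in $\xi$ we get
\begin{equation}\label{eq:step1}
\int_\Rd e^{-\delta|\xi|^2-sH(\xi)}\,d\xi\leq\pi^{d/2}\,V\,\E e^{W_s}\,.
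\end{equation}

\noindent{\it Step 2.}
Let $M_s=S_s^{-1/2}$, $\theta\in(0,1]$ and $\beta=\theta/2$. A jump $z$ at time $s$ multiplies $\det S_{s-}$ by $1+|M_{s-}z|^2$. So the rate at which $e^{\theta W_s}$ decays is
$$
J_s(\theta)=\beta\tr(M_sAM_s)+\int_\Rd\big(1-(1+|M_sz|^2)^{-\beta}\big)N(dz)\,.
$$
We claim that
\begin{equation}\label{eq:step2}
J_s(\theta)\geq W_s-d\Big(\frac1\theta+\frac12\Big)\,.
\end{equation}
Let $\rho(du)=\beta(\beta+1)u(1+u)^{-\beta-2}du$ on $(0,\infty)$. This is a probability measure, and direct integration shows that
$$
\int\Big(1\wedge\frac au\Big)\rho(du)=1-(1+a)^{-\beta},\qquad\int\frac{\rho(du)}u=\beta,\qquad\int\log(1+u)\,\rho(du)=\frac1\beta+\frac1{\beta+1}\,.
$$
The first two identities give $J_s(\theta)=\int H(u^{-1/2}M_s)\rho(du)$. By the definition of $V$ we have $H(u^{-1/2}M_s)\geq W_s-\frac d2\log u$. The third identity now yields \eqref{eq:step2}.

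\noindent{\it Step 3.}
Let $\theta(s)=s/2$ on $[0,2\eps]$ and $\theta(s)=s-\eps$ on $[2\eps,1+\eps]$. Put $y(s)=\E e^{\theta(s)W_s}>0$. The process $W$ is non-increasing and $W_0$ is deterministic. Hence $y(s)\to1$ as $s\to0$, and $|W_s|e^{\theta(s)W_s}$ is bounded for $s$ away from zero. Also $J_s\leq H(\delta^{-1/2}I)$. By the change of variables formula for processes of finite variation and the compensation formula, $y$ is locally Lipschitz on $(0,1+\eps]$. Using \eqref{eq:step2}, for almost every $s$,
$$
y'=\E\big[(\theta'W_s-J_s(\theta))e^{\theta W_s}\big]\leq-(1-\theta')\,\E\big[W_se^{\theta W_s}\big]+d\Big(\frac1\theta+\frac12\Big)y\,.
$$
Jensen's inequality gives $\E[\theta W_se^{\theta W_s}]\geq y\log y$. Since $\theta'\leq1$, the function $\ell=\log y$ satisfies
$$
\theta\ell'\leq-(1-\theta')\ell+d(1+\theta/2)\,.
$$
On $(0,2\eps)$ the right hand side is at most $(3d-\ell)/2$, so $\ell(2\eps)\leq3d$. On $(2\eps,1+\eps)$ we have $\ell'\leq d/\theta+d/2$. Therefore
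$$
\log\E e^{W_{1+\eps}}=\ell(1+\eps)\leq d\big(\tfrac72+\log(1/\eps)\big)\,.
$$
We insert this into \eqref{eq:step1}, let $\delta\to0$, and note that $\sqrt\pi\,e^{7/2}<60$.
\end{proof}

\subsection{The maximum - no scaling}

\begin{theorem}\label{thm:upper}
Assume {\rm(U)}. For all $t>0$ and $\eps\in(0,1)$,
$$
(2\pi)^{-d/2}\,V(t)\leq\|p_t\|_\infty\leq(2\pi)^{-d}\int_\Rd e^{-t\re\Psi(\xi)}\,d\xi\leq(20/\eps)^d\,V\big((1-\eps)t\big)\,.
$$
\end{theorem}
\begin{proof}
The first inequality is Lemma~\ref{lem:easy}, and the second is Fourier inversion. By Lemma~\ref{lem:U} the third expression is at most $\pi^{-d}\int e^{-tH(\xi)}d\xi$. Since $t\geq(1+\eps)(1-\eps)t$, Proposition~\ref{prop:key} applies.
\end{proof}

Because the change of time is arbitrarily small, the theorem identifies the critical time exactly.

\begin{corollary}\label{cor:time}
Assume {\rm(U)}. Then $Y_t$ has a bounded continuous density for $t>t_*$, and no bounded density for $t<t_*$. Moreover,
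$$
t_*=\limsup_{|\det M|\to\infty}\frac{\log|\det M|}{H(M)}\,.
$$
\end{corollary}
\begin{proof}
The first sentence follows from Theorem~\ref{thm:upper}. The formula holds because $V(t)<\infty$ means that $\log|\det M|-tH(M)$ is bounded from above.
\end{proof}

\subsection{Equivalent conditions - scaling}
We now drop (U), and assume only that no one-dimensional projection of $Y$ is a compound Poisson process with drift. By Dini's theorem this means that $H(\xi)\to\infty$ as $|\xi|\to\infty$. For a $k\times d$ matrix $L$ of rank $k$, let $p^L_t$ be the density of $LY_t$, and define
$$
D_L(t)=\sup\big\{|\det M|\colon M\in\R^{k\times k},\ tH(ML)\leq k\big\}\,,\qquad D(t)=D_I(t)\,.
$$
This finite quantity replaces $[h^{-1}(1/t)]^{-d}$. For $k=1$ it equals $1/h^{-1}(1/t)$, computed for $LY$. By Lemma~\ref{lem:easy} we always have $\|p_t^L\|_\infty\geq(e\sqrt{2\pi})^{-k}D_L(t)$.

\begin{theorem}\label{thm:equiv}
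The following conditions are equivalent.
\begin{enumerate}
\item[\rm(E1)] There are $T_1\in(0,\infty]$ and $c_1\geq1$ such that for all $k\leq d$, all $k\times d$ matrices $L$ of rank $k$ and all $t<T_1$,
$$\|p^L_t\|_\infty\leq c_1^k\,D_L(t)\,.$$
\item[\rm(E2)] There are $T_2\in(0,\infty]$ and $c_2\geq1$ such that for all non-zero $1\times d$ matrices $L$ and all $t<T_2$,
$$\|p^L_t\|_\infty\leq c_2\,D_L(t)\,.$$
\item[\rm(E3)] There are $T_3\in(0,\infty]$ and $c_3>1$ such that
$$H(c_3\xi)\geq2H(\xi)\qquad\mbox{whenever }H(\xi)>1/T_3\,.$$
\end{enumerate}
In each implication the new constant depends only on the given one, and not on $d$. The time horizon shrinks at most by the factor $4$.
\end{theorem}
\begin{proof}
(E1)$\implies$(E2) is immediate.

\noindent(E2)$\implies$(E3).
Let $t=1/H(\xi)<T_2$ and $L=\xi^T$. The function $\lambda\mapsto H(\lambda\xi)$ is unbounded, so by Lemma~\ref{lem:basic} it is strictly increasing. Hence $D_L(t)=1$. Lemma~\ref{lem:easy} applied to $LY$ gives $\lambda e^{-tH(\lambda\xi)}\leq\sqrt{2\pi}\,c_2$ for all $\lambda>0$. For $\lambda=c_3:=\sqrt{2\pi}\,e^2c_2$ this says that $tH(c_3\xi)\geq2$. So (E3) holds with $T_3=T_2$.

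\noindent(E3)$\implies$(E1).
Condition (E3) passes to $LY$ with the same constants, so we may take $L=I$. Let $t<T_3/4$. The definitions give $H(c_3\xi)\leq H(\xi)+c_3^2K(\xi)$ and $\re\Psi\geq K/3$. With $\kappa=1/(3c_3^2)$ we deduce that
$$
\re\Psi(\xi)\geq\kappa\big(H(\xi)-1/T_3\big)\,,\qquad\xi\in\Rd\,.
$$
By Fourier inversion and Proposition~\ref{prop:key} with $\eps=1$ we have $\|p_t\|_\infty\leq e\,10^d\,V(\kappa t/2)$.

It remains to compare $V(\kappa t/2)$ with $D(t)$. Iterating (E3) gives $H(c_3^n\xi)\geq2^n(H(\xi)-1/T_3)$ for all $\xi$ and $n\geq0$. If $tH(M_0)=d$, then $H(M_0)\geq4/T_3$, and part 4 of Lemma~\ref{lem:basic} yields
$$
H(c_3^nM_0)\geq2^n\big(\tfrac12H(M_0)-1/T_3\big)\geq2^{n-2}d/t\,.
$$
A matrix with $|\det M|>D(t)$ has $tH(M)>d$. So $M=\lambda M_0$, where $tH(M_0)=d$ and $c_3^n\leq\lambda<c_3^{n+1}$ for some $n\geq0$. Then
$$
|\det M|\,e^{-\kappa tH(M)/2}\leq D(t)\big(c_3^{n+1}\exp(-\kappa2^{n-3})\big)^d\,.
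$$
The expression in brackets is bounded in $n$ by a constant that depends only on $c_3$.
\end{proof}

\begin{remark}
Under the conditions of \cite[Theorem~3.1]{GS}, $H(\xi)$ is comparable with $h(1/|\xi|)$ for large $|\xi|$, and $h$ has weak scaling. These conditions therefore imply (E3).
\end{remark}

\section{Decomposition}\label{sec:dec}

Let $B$ be a symmetric non-negative definite matrix, and let $\nu$ be a L\'evy measure with bounded support. We denote by $\mu_{B,\nu}$ the centred infinitely divisible law with Gaussian covariance $B$ and L\'evy measure $\nu$. Shortened jumps are described by the finite measures
$$
\bar\nu(E)=\int_0^1\!\!\int_\Rd\ind_E(uz)\,|z|^2\,\nu(dz)\,du\,,\qquad\eta_{B,\nu}=(\tr B)\,\delta_0+\bar\nu\,.
$$
Let $q(s)=e^s$ for $s\leq1$ and $q(s)=es$ for $s\geq1$. This function is convex and of class $C^1$, and
\begin{equation}\label{eq:q}
q(s)\leq e^s\,,\qquad q'(s)\,e^{-ws}\leq e\,,\qquad s\in\R\,,\ w\in[0,1]\,.
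\end{equation}
Put $\psi(s)=q(s)-1-s\geq0$ and
$$
\Lambda(\theta)=\tfrac12\ip{\theta}{B\theta}+\int_\Rd\psi(\ip{\theta}{z})\,\nu(dz)\,,\qquad\mathcal I_{B,\nu}(x)=\int_\Rd e^{\ip{\theta}{x}-\Lambda(\theta)}\,d\theta\,.
$$
Recall that for a finite convex function $f$, the function $e^{-f}$ is integrable if and only if $f$ grows at least linearly at infinity. In particular, the set where $\mathcal I_{B,\nu}$ is finite is open, and $\mathcal I_{B,\nu}$ is continuous there.

The next inequality needs no monotonicity of $\nu$.

\begin{proposition}\label{prop:cover}
We have, as measures on $\Rd$,
$$
\frac1{d!}\,\mu_{B,\nu}*\eta_{B,\nu}^{*d}(dx)\geq\frac{e^{-d}}{\mathcal I_{B,\nu}(x)}\,dx\,.
$$
\end{proposition}
\begin{proof}
We drop the subscripts. In the first three steps we assume that $B=0$ and that $\nu$ is finite. Let $X$ be a compound Poisson vector with L\'evy measure $\nu$. Fix $x$ with $\mathcal I(x)<\infty$, and put $y=x+\int z\,\nu(dz)$. Then $\mathcal I(x)=\int e^{-f(\theta)}d\theta$, where
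$$
f(\theta)=\int_\Rd\big(q(\ip{\theta}{z})-1\big)\nu(dz)-\ip{\theta}{y}\,.
$$

\noindent{\it Step 1.}
Let $\{(s_i,z_i)\}$ be a Poisson point process on $\R\times\Rd$ with intensity $q'(s)\,ds\,\nu(dz)$. We regard $s_i$ as the cost of the jump $z_i$. For each $R$ only finitely many points have $s_i\leq R$. Hence the convex function
$$
F(\theta)=\sum_i\big(\ip{\theta}{z_i}-s_i\big)_+-\ip{\theta}{y}
$$
is locally a finite sum.

We claim that almost surely $F(r\theta)\to\infty$ as $r\to\infty$, for every $\theta\neq0$. Since $q(\infty)=\infty$, almost surely each rational ball of positive measure $\nu$ contains infinitely many $z_i$. If $\nu(\{\ip{\theta}{z}>0\})>0$, then $\ip{\theta}{z}$ has a positive lower bound on one such ball, and $F(r\theta)/r\to\infty$. Otherwise $f(r\theta)\leq-r\ip{\theta}{y}$. As $f(r\theta)\to\infty$, this forces $\ip{\theta}{y}<0$, and again the claim holds. So the set of minimisers of $F$ is non-empty, convex and compact.

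Let $\theta$ be an extreme point of this set. Call $i$ tight if $\ip{\theta}{z_i}=s_i$. The tight vectors $z_i$ span $\Rd$. Indeed, in a direction orthogonal to all of them $F$ would be affine near $\theta$, hence constant, against extremality. The costs have a density, so almost surely no $d$ points with linearly independent $z_i$ determine a $\theta$ at which a further point is tight. Thus exactly $d$ points are tight. Let $Z$ be the matrix whose columns are their $z_i$. Since $0$ is a subgradient of $F$ at $\theta$,
\begin{equation}\label{eq:hit}
y-X_\theta\in Z[0,1]^d\,,\qquad\mbox{where}\quad X_\theta=\sum_{i\colon s_i<\ip{\theta}{z_i}}z_i\,.
\end{equation}

\noindent{\it Step 2.}
Any $d$ points with invertible $Z$ determine $\theta$ by $Z^T\theta=(s_1,\ldots,s_d)^T$. By Step 1, almost surely at least one such set of points satisfies \eqref{eq:hit}. We compute the expected number of these sets by the multivariate Mecke formula \cite[Theorem~4.4]{LP}. It says that the expected sum over ordered $d$-tuples of distinct points is the integral, against the product intensity, of the expectation with these points added to the process. The added points are tight, so they do not change $X_\theta$. Substituting $(s_1,\ldots,s_d)^T=Z^T\theta$, we get
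\begin{equation}\label{eq:mecke}
1\leq\frac1{d!}\int\!\!\int_\Rd|\det Z|\;\PP\big(y-X_\theta\in Z[0,1]^d\big)\prod_{j=1}^dq'(\ip{\theta}{z_j})\,d\theta\,\nu^{\otimes d}(dZ)\,.
\end{equation}

\noindent{\it Step 3.}
For fixed $\theta$ the vector $X_\theta$ is compound Poisson with L\'evy measure $q(\ip{\theta}{z})\nu(dz)$. Comparing the two exponential series term by term, we obtain from \eqref{eq:q} that
$$
\PP(X_\theta\in d\zeta)\leq e^{\ip{\theta}{\zeta-y}-f(\theta)}\,\PP(X\in d\zeta)\,.
$$
If $y-\zeta=\sum_jw_jz_j$ with $w_j\in[0,1]$, then \eqref{eq:q} also gives $e^{\ip{\theta}{\zeta-y}}\prod_jq'(\ip{\theta}{z_j})\leq e^d$. Integrating in $\theta$ in \eqref{eq:mecke}, we conclude that
$$
\frac{e^{-d}}{\mathcal I(x)}\leq\frac1{d!}\int|\det Z|\;\PP\big(y-X\in Z[0,1]^d\big)\,\nu^{\otimes d}(dZ)\,.
$$
Let $U$ be uniform on $[0,1]^d$ and independent of $X$. As a function of $y$, the right hand side is a density of the measure
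$$
\frac1{d!}\int(\det Z)^2\;\PP(X+ZU\in\cdot\,)\,\nu^{\otimes d}(dZ)\,.
$$
By Hadamard's inequality, $(\det Z)^2\leq\prod_j|z_j|^2$. So this measure is at most $\frac1{d!}\PP(X\in\cdot\,)*\bar\nu^{*d}$. After centring, this is the assertion.

\noindent{\it Step 4.}
In the general case write $B=\sum_jv_jv_j^T$ with $v_j\neq0$, and let
$$
\nu_n=\ind_{|z|>1/n}\,\nu+\frac{n^2}2\sum_j\big(\delta_{v_j/n}+\delta_{-v_j/n}\big)\,.
$$
Then $\mu_{0,\nu_n}\to\mu$ and $\eta_{0,\nu_n}\to\eta$ weakly. The corresponding convex functions $\Lambda_n$ converge to $\Lambda$ pointwise, hence locally uniformly. Suppose that $\mathcal I(x)<\infty$. Then for some $R$ and all large $n$, the function $\Lambda_n(\theta)-\ip{\theta}{x}$ is at least $1$ on the sphere $|\theta|=R$. It vanishes at zero, so it is at least $|\theta|/R$ outside that sphere. By dominated convergence $\mathcal I_{0,\nu_n}(x)\to\mathcal I(x)$. We integrate the inequality for $\nu_n$ against a non-negative continuous function with compact support and apply Fatou's lemma.
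\end{proof}

Under (R) the shortened jumps can be taken from the process itself.

\begin{lemma}\label{lem:split}
Let $\nu$ satisfy {\rm(R)} and be carried by the open unit ball. Assume that
\begin{equation}\label{eq:iso2}
\tfrac12B+\int_\Rd zz^T\nu(dz)=\tfrac12I\,.
\end{equation}
Then $\bar\nu=\varphi\nu$, where $0\leq\varphi\leq1/2$ and $\int\varphi\,d\nu\leq d/2$. With $\nu_1=(1-\varphi/2)\nu$ and $m=\frac12\int z\varphi(z)\,\nu(dz)$ we have
$$
\mu_{B,\nu}(dy)\geq\frac{(2e^{3/2})^{-d}}{\mathcal I_{B,\nu_1}(y+m)}\,dy\,.
$$
\end{lemma}
\begin{proof}
The image of $\nu$ under $z\mapsto uz$ is carried by $\{|y|<u\}$, and by (R) it is at most $u^{-1}\nu$. Therefore
$$
\bar\nu(E)\leq\int_E|y|^2\int_{|y|}^1u^{-3}\,du\,\nu(dy)\leq\tfrac12\nu(E)\,.
$$
Taking the trace in \eqref{eq:iso2}, we see that $\bar\nu(\Rd)\leq d/2$ and that $\eta=\eta_{B,\nu}$ has mass at most $d$.

Since $\nu=\nu_1+\bar\nu/2$, we have $\mu_{B,\nu}=\mu_{B,\nu_1}*P*\delta_{-m}$, where $P$ is the compound Poisson law with L\'evy measure $\bar\nu/2$. An atom at the origin does not affect such a law, so
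$$
P=e^{-\eta(\Rd)/2}\sum_{n\geq0}\frac{(\eta/2)^{*n}}{n!}\geq\frac{e^{-d/2}2^{-d}}{d!}\,\eta_{B,\nu_1}^{*d}\,.
$$
We finish by applying Proposition~\ref{prop:cover} to $(B,\nu_1)$.
\end{proof}

\section{Lower bounds}\label{sec:low}

Lemma~\ref{lem:easy} shows that the density is large somewhere. For a symmetric process this happens at the origin. A skewed process may have a density that vanishes outside a narrow cone, so the point must be chosen with care. We show that $tb_M$ works. So does every point obtained from it by changing the intensity of the small jumps by at most one half, at a price quadratic in that change.

\begin{theorem}\label{thm:lower}
Assume {\rm(R)}. Let $t>t_*$, and let $M$ be a maximiser in \eqref{def:V}. Suppose that
$$
x=2tAv+t\int_{|Mz|<1}u(z)\,z\,N(dz)\,,
$$
where $v\in\Rd$, $u\in L^2(N)$ and $|u|\leq1/2$. Then the continuous density of $Y_t$ satisfies
$$
p(t,tb_M+x)\geq10^{-4d}\,V(t)\,\exp\Big(-2t\ip{v}{Av}-4t\int_{|Mz|<1}u(z)^2N(dz)\Big)\,.
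$$
In particular, $p(t,tb_M)\geq10^{-4d}V(t)$, and $p(t,tb_M+x)\geq\frac1210^{-4d}V(t)$ whenever $|Mx|\leq1/4$.
\end{theorem}
\begin{proof}
The density is continuous by Lemma~\ref{lem:U} and Corollary~\ref{cor:time}.

\noindent{\it Step 1.}
We replace $Y_s$ by $M(Y_{ts}-tsb_M)$, which preserves (R). This reduces the problem to $t=1$, $M=I$ and $b=0$. Then $V(1)=e^{-H(I)}$. Let $B=2A$ and $\nu=\ind_{|z|<1}N$. The measure $\nu$ satisfies (R), and \eqref{eq:iso2} holds by Lemma~\ref{lem:max}.

With probability at least $e^{-H(I)}$ there is no jump of length $1$ or more up to time $1$. Hence the law of $Y_1$ is at least $V(1)\mu_{B,\nu}$. By Lemma~\ref{lem:split} and continuity,
\begin{equation}\label{eq:low1}
p(1,x)\geq\frac{(2e^{3/2})^{-d}\,V(1)}{\mathcal I_{B,\nu_1}(x+m)}\,,\qquad x\in\Rd\,.
\end{equation}

\noindent{\it Step 2.}
For $\beta\in[-1,e-1]$ we have
$$
\sup_{s\in\R}\big(\beta s-\psi(s)\big)=(1+\beta)\log(1+\beta)-\beta\leq\beta^2\,.
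$$
Note that $x+m=Bv+\int a(z)z\,\nu(dz)$, where $a=u+\varphi/2\in[-1/2,3/4]$. Taking $\beta=2a$ gives
$$
as\leq\tfrac12\psi(s)+2a^2\leq\tfrac12\psi(s)+4u^2+\tfrac12\varphi\,.
$$
We also have $\ip{\theta}{Bv}\leq\frac14\ip{\theta}{B\theta}+\ip{v}{Bv}$ and $\nu_1\geq\frac34\nu$. It follows that
\begin{equation}\label{eq:low2}
\mathcal I_{B,\nu_1}(x+m)\leq\mathcal J\exp\Big(\ip{v}{Bv}+4\int u^2d\nu+\frac d4\Big)\,,
\end{equation}
where
$$
\mathcal J=\int_\Rd\exp\Big(-\frac14\ip{\theta}{B\theta}-\frac14\int\psi(\ip{\theta}{z})\,\nu(dz)\Big)d\theta\,.
$$

\noindent{\it Step 3.}
We estimate $\mathcal J$ by applying Proposition~\ref{prop:key} to an auxiliary triplet. Let $\chi(s)=s^2$ for $|s|\leq1$ and $\chi(s)=2|s|-1$ otherwise. Then
$$
\chi(s)=\int_0^1(1\wedge r^2s^2)\,\frac{dr}{r^2}=\max_{0\leq r\leq1}\big(2r|s|-r^2\big)\,.
$$
We have $\psi\geq\chi/4$, because $\psi(s)\geq s^2/e$ on $[-1,1]$ and $|\psi'|\geq1/2$ outside this interval.

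Define the L\'evy measure $\widetilde N(E)=\int_0^1\int\ind_E(rz)\,\nu(dz)\,r^{-2}dr$. Let $\widetilde H$ and $\widetilde V$ correspond to the triplet $(B/2,\widetilde N,0)$. Thus
$$
\widetilde H(L)=\tfrac12\tr(LBL^T)+\int\chi(|Lz|)\,\nu(dz)\,,\qquad\mathcal J\leq\int_\Rd e^{-\widetilde H(\theta)/16}\,d\theta\,.
$$
To compute $\widetilde V$ it is enough to consider symmetric positive definite $L$. For those, $L^2\geq2L-I$. The choice $r=|z|$ in the maximum above gives $\chi(|Lz|)\geq\ip{z}{(2L-I)z}$. So \eqref{eq:iso2} yields $\widetilde H(L)\geq\tr L-d/2$. Maximising over each eigenvalue of $L$, we get $\widetilde V(\tau)\leq(e^{\tau/2-1}/\tau)^d$. Proposition~\ref{prop:key} with $\eps=1$ at time $\tau=1/32$ now shows that
$$
\mathcal J\leq\big(1920\,e^{-63/64}\big)^d\,.
$$
We combine this with \eqref{eq:low1} and \eqref{eq:low2}. Since $3840\,e^{49/64}<10^4$, the main inequality follows.

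\noindent{\it Step 4.}
We keep the normalisation of Step 1 and let $|x|\leq1/4$. By \eqref{eq:iso2}, $x$ has the required form with $v=x$ and $u(z)=2\ip{x}{z}\ind_{|z|<1}$. Moreover, $\ip{v}{Bv}+4\int u^2d\nu\leq8|x|^2\leq1/2$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give \eqref{eq:main}. Under scaling the change of time disappears.

\begin{corollary}
Assume {\rm(R)} and {\rm(E3)}, with no projection compound Poisson with drift. There is $c>0$, depending only on $c_3$, such that for $t<T_3/4$, every maximiser $M$ and $|Mx|\leq1/4$,
$$
c^d\,D(t)\leq p(t,tb_M+x)\leq\|p_t\|_\infty\leq c^{-d}\,D(t)\,.
$$
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:equiv}. By Lemma~\ref{lem:easy} it implies that $t_*=0$. The lower bound follows from Theorem~\ref{thm:lower}, since $V(t)\geq e^{-d}D(t)$.
\end{proof}

\section{Examples and applications}\label{sec:ex}

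We first return to the processes mentioned in the introduction.

\begin{example}
Let $Y$ be full and operator-stable with exponent $B$. Then $tH(M)=H(Mt^B)$, so
$$
V(t)=t^{-\tr B}\,V(1)\,,\qquad D(t)=t^{-\tr B}\,D(1)\,.
$$
Fullness gives $H(\xi)>0$ for $\xi\neq0$, and the scaling then gives $H(\xi)\to\infty$ as $|\xi|\to\infty$. For large $c_3$ we have $H(c_3\xi)\geq2$ on the compact set $\{\xi\colon H(\xi)=1\}$. By the scaling, (E3) holds with $T_3=\infty$. Independent stable coordinates correspond to $B=\operatorname{diag}(1/\alpha_j)$.
\end{example}

For stable processes the optimisation can be eliminated.

\begin{example}
Let $\alpha\in(0,2)$, $A=0$ and
$$
N(E)=\frac{2-\alpha}2\int\!\!\int_0^\infty\ind_E(r\omega)\,\frac{dr}{r^{1+\alpha}}\,\sigma(d\omega)\,,
$$
where $\sigma$ is any finite measure on the unit sphere whose support spans $\Rd$. Put
$$
\Delta=\frac1{d!}\int|\det(\omega_1,\ldots,\omega_d)|^\alpha\,\sigma(d\omega_1)\cdots\sigma(d\omega_d)\,.
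$$
Here $H(M)=\alpha^{-1}\int|M\omega|^\alpha\sigma(d\omega)$ and $t_*=0$. Let $M$ be a maximiser, and let $\rho$ be the image of $t|M\omega|^\alpha\sigma(d\omega)$ under $\omega\mapsto M\omega/|M\omega|$. Then \eqref{eq:iso} reads $\int\omega\omega^T\rho(d\omega)=I$. So $\rho$ has mass $d$, $tH(M)=d/\alpha$, and $\int\det^2d\rho^{\otimes d}=d!$. For unit vectors $\det^2\leq|\det|^\alpha\leq1$, and therefore
$$
1\leq t^d\,|\det M|^\alpha\Delta\leq d^d/d!\leq e^d\,.
$$
From \eqref{eq:main} with $\eps=1/2$ we obtain, for all $t>0$,
$$
\big(10^{-4}e^{-1/\alpha}\big)^d\,(t^d\Delta)^{-1/\alpha}\leq p(t,tb_M)\leq\|p_t\|_\infty\leq\big(40\cdot2^{1/\alpha}\big)^d\,(t^d\Delta)^{-1/\alpha}\,.
$$
\end{example}

The next three examples show the limits of \eqref{eq:main}.

\begin{example}\label{ex:eps}
Let the coordinates of $Y$ be independent and symmetric, with L\'evy density $(2|z|)^{-1}\ind_{|z|<1}$ and no Gaussian part. Then $H(M)\geq\sum_j\log|Me_j|\geq\log|\det M|$, so $V(1)\leq1$. The exponent of each coordinate is at most $3+\log|\xi|$ for $|\xi|\geq1$. For $\eps\leq1/2$ and $t=1/(1-\eps)$, Fourier inversion gives $p(t,0)\geq(2\pi e^6\eps)^{-d}$. So the order $\eps^{-d}$ cannot be improved.
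\end{example}

\begin{example}\label{ex:lattice}
Let $Y$ be the sum of a standard Poisson process and $\delta$ times an independent Brownian motion. For $t\geq1$ we have $\|p_t\|_\infty\geq c/(\delta t)$, while $V(t)\leq\max\{1,e^{-t}/(\delta\sqrt t)\}$. Let $\delta\to0$ and then $t\to\infty$. We see that no bound $\|p_t\|_\infty\leq CV(\kappa t)$ with absolute constants $C,\kappa>0$ holds for all L\'evy processes, even on the line.
\end{example}

\begin{example}\label{ex:shift}
In Theorem~\ref{thm:lower} condition (R) cannot be replaced by (E3), or even by \eqref{eq:GS}. Let $d=2$, $w=(1,-1)$ and $\lambda\in\mathbb N+\frac12$. Let $N$ consist of the atom $\lambda\delta_w$ and the density $\frac3{16}r^{-3/2}$ on each positive half-axis. Let $Y$ be the sum of its jumps. Then $\re\Psi(\xi)$ is comparable with $|\xi|^{1/2}$ at infinity, so \eqref{eq:GS} holds. Further,
$$
H(M)=\lambda\big(1\wedge|Mw|^2\big)+\tfrac12|Me_1|^{1/2}+\tfrac12|Me_2|^{1/2}\,.
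$$
Matrices with $|Mw|\geq1$ contribute at most $Ce^{-\lambda}$ to $V(1)$, whereas $\lambda^{-1/2}I$ contributes at least $e^{-3}/\lambda$. So for large $\lambda$ every maximiser has $|Mw|<1$. Testing \eqref{eq:iso} on a unit vector orthogonal to $Mw$ gives $|Me_1|^{1/2}+|Me_2|^{1/2}\geq4$. Hence $|Me_j|\geq3$ for both $j$, and
$$
b_M=(\lambda+\eps_1,-\lambda+\eps_2)\,,\qquad\eps_j=\tfrac38|Me_j|^{-1/2}<\tfrac12\,.
$$
This point lies outside the closed set $\bigcup_{n\geq0}(nw+[0,\infty)^2)$, which carries $Y_1$. Thus $p(1,b_M)=0$.
\end{example}

We close by expressing L\'evy's concentration function through Pruitt's. For a symmetric convex body $E$ let
$$
V(t,E)=\sup_M\,\gamma(ME)\,e^{-tH(M)}\,.
$$

\begin{corollary}\label{cor:convex}
Assume {\rm(U)}. There is an absolute constant $C$ such that for every symmetric convex body $E\subset\Rd$, all $t>0$ and $\eps\in(0,1)$,
$$
V(t,E)\leq Q(t,E)\leq(C/\eps)^d\,V\big((1-\eps)t,E\big)\,.
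$$
\end{corollary}
\begin{proof}
The lower bound is Lemma~\ref{lem:easy}. Below $C$ denotes varying absolute constants. By Milman's theorem \cite[Chapter~7]{Pisier} there is a centred ellipsoid such that it and $E$ can each be covered by $C^d$ translates of the other. By Anderson's inequality, translating a symmetric convex set does not increase its Gaussian measure. So replacing $E$ by the ellipsoid changes $Q$ and $V$ by at most a factor $C^d$. After a linear change of variables we may assume that $E$ is the ball of radius $\sqrt d$.

Let $\tau=(1-\eps)t$. We use Lemma~\ref{lem:U}, and then Proposition~\ref{prop:key} for the triplet $(I+\tau A,\tau N,0)$:
\begin{align*}
Q(t,E)&\leq e^{d/2}\sup_x\E e^{-|Y_t-x|^2/2}\leq C^d\int_\Rd e^{-2|\xi|^2-tH(\xi)}\,d\xi\\
&\leq(C/\eps)^d\sup_M\,|\det M|\,e^{-\tr(MM^T)-\tau H(M)}\,.
\end{align*}
The uniform law on $E$ has covariance at most $I$, and $|E|\geq2^d$. By Jensen's inequality,
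$$
\gamma(ME)\geq(2/\pi)^{d/2}\,|\det M|\,e^{-\tr(MM^T)/2}\,,
$$
which gives the upper bound.
\end{proof}

\end{document}
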